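\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Aq}{\mathcal A_q}
\newcommand{\Uq}{\mathcal U_q}
\newcommand{\HH}{\mathcal H}
\newcommand{\kk}{\mathfrak k}
\newcommand{\Rc}{\check R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ten}{\otimes}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\title[Quantum projective spaces and Schur orthogonality]
{Spherical functions on quantum projective spaces\\ from Schur orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum projective space, two-sided coideal, zonal spherical
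function, Haar functional, Askey-Wilson polynomials}
\subjclass[2020]{33D80, 17B37, 33D45}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dijkhuizen and Noumi that the zonal
spherical functions on their family of quantum projective spaces are
Askey-Wilson polynomials. Each factor $(az,a/z;q^2)_k$ of the Askey-Wilson
series is written as $\Xi_k^*\Xi_k$, where $\Xi_k$ is a matrix coefficient of
the $k$-th symmetric power of the vector representation, taken between two pure
tensors. Schur orthogonality then identifies the Haar functional with the
Askey-Wilson functional. The formula for the radial part of the Casimir operator
is obtained as a corollary.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

This paper is concerned with the functions on the quantum unitary group $U_q(n)$
that are left invariant under $\kk^\sigma$ and right invariant under $\kk^\tau$.
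Here $\kk^\sigma$ ($\sigma\in\RR$) is the $q$-analogue of
$\mathfrak{gl}(n-1)\oplus\mathfrak{gl}(1)$ introduced by Dijkhuizen and Noumi
\cite{DN}. Their main theorem says that these functions form a polynomial algebra
in one variable, in which the zonal spherical functions are Askey-Wilson
polynomials with explicit parameters. We give a new proof for all $n\ge2$,
$0<q<1$ and $\sigma,\tau\in\RR$ (Proposition~\ref{structure} and
Theorem~\ref{main}). It assumes standard facts about $U_q(n)$ and the
Askey-Wilson polynomials, and no result of \cite{DN}.

The model is the following classical argument. On $U(n)$ the function $t_{nn}^k$
is a matrix coefficient of the irreducible representation $S^k\CC^n$. By Schur
orthogonality, the $k$-th moment of $|t_{nn}|^2$ is $1/\dim S^k\CC^n$. These are
the moments of a beta distribution, so the spherical functions are Jacobi
polynomials. We show that the argument survives quantization if $t_{nn}^k$ is
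replaced by a product of $k$ linear forms with shifted parameters. The
Askey-Wilson moment $(ab,ac,ad;q^2)_k/(abcd;q^2)_k$ then appears directly in
factored form, as two squared norms divided by a quantum dimension.

The proof in \cite{DN} follows Koornwinder's treatment \cite{K} of the case $n=2$
and computes the radial part of a Casimir operator. This takes nine lemmas on
$L$-operators, after which a quartic polynomial has to be assembled and factored.
Radial parts also underlie the results of Noumi, Dijkhuizen and Sugitani
\cite{NDS} on Grassmannians and of Letzter \cite{L} on reduced restricted root
systems. Schl\"osser's extension \cite{S} of Letzter's method takes the rank one
cases from the literature. For the rank one pair FII, Han \cite{H} recovers the
radial part from the general theory and the spherical functions of degree at most
two. For $n=2$, Koelink and Verding \cite{KV} evaluated the Haar functional
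without the Casimir operator, using spectral analysis and the Poisson kernel of
the Al-Salam--Chihara polynomials. Our proof needs neither radial parts nor
spectral theory. Its calculations rest on three identities for the numerical
$R$-matrix (Lemma~\ref{vectors}).

Several ingredients are borrowed. The plan of finding the Haar functional first
is the one used for $\sigma=\tau=\infty$ by Noumi, Yamada and Mimachi \cite{NYM}.
The description of $\kk^\sigma$ by a solution of the reflection equation is from
\cite{NDS}. Lemma~\ref{gelfand} repeats the highest weight argument of \cite{N}
and \cite{DN}. For $SU_q(2)$, products of linear forms with shifted parameters
and the factorization of the basic spherical element are known from the work of
Noumi and Mimachi \cite{NM} and Koelink \cite{Kk}; see also \cite{KV}, and
\cite{KR}, \cite{St} for the dynamical and vertex-IRF versions. A shift of one of
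the two parameters also occurs in the Hopf fibration of \cite[\S4]{DN}. Our
contribution is the observation that, for every $n$, the Schur norms of such
products determine the spherical functions.

Sections 1 and 2 list the facts that we quote. Section 3 introduces the coideals.
In section 4 we identify the zonal spherical functions by means of a moment
formula, which is proved in section 5. The end of section 4 treats the radial
part and the limit cases, neither of which is needed for the main theorem.

\section{Preliminaries on $U_q(n)$}

Fix $0<q<1$ and $n\ge2$, and put $\kappa:=q-q^{-1}$ and $\ZZ_+:=\{0,1,\dots\}$.
The conventions are those of \cite{DN}. The results of this section can be found
in \cite{J}, \cite{RTF}, \cite{NYM} and \cite[\S1]{N}.

Let $V=\CC^n$, with orthonormal basis $(v_i)$ and matrix units $e_{ij}$, and let
$P$ be the flip of $V\ten V$. Subscripts on a matrix indicate the tensor factor on
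which it acts. We use the $R$-matrix in the form
\begin{equation}\label{R}
\Rc=PR=\sum_{i,j}q^{\delta_{ij}}e_{ij}\ten e_{ji}
+\kappa\sum_{i<j}e_{ii}\ten e_{jj}.
\end{equation}
It is symmetric and satisfies $\Rc-\Rc^{-1}=\kappa$. The generators $T=(t_{ij})$
of the algebra $\Aq$ of functions on $U_q(n)$ satisfy $(T^{-1})_{ij}=t_{ji}^*$ and
$\Rc T_1T_2=T_1T_2\Rc$. The latter relation can be written
\begin{equation}\label{RTT}
T_1^{-1}\Rc\,T_1=T_2\Rc\,T_2^{-1}.
\end{equation}
Restriction to the diagonal torus $\TT$ is the $*$-homomorphism
$t_{ij}\mapsto\delta_{ij}z_i$, where $z_i^*=z_i^{-1}$.

The dual Hopf algebra $\Uq=\Uq(\mathfrak{gl}(n))$ is generated by the entries of an
upper triangular matrix $L^+$ and a lower triangular matrix $L^-$. One has
$\Delta(L^\pm_{ij})=\sum_kL^\pm_{ik}\ten L^\pm_{kj}$,
$\eps(L^\pm_{ij})=\delta_{ij}$ and $L^\pm_{ii}=q^{\pm\eps_i}$, and $L^\pm_{ij}$ has
weight $\eps_j-\eps_i$. The antipode satisfies $S^2(g)=q^{-2\rho}gq^{2\rho}$ with
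$\rho=\sum_i(n-i)\eps_i$. The algebra $\Uq$ acts on $\Aq$ from both sides, and it
acts on products through $\Delta$. With $R^\pm:=\Rc^{\pm1}P$ the actions are
\begin{equation}\label{action}
\begin{aligned}
L_1^\pm\cdot T_2&=T_2R^\pm,&\qquad L_1^\pm\cdot T_2^{-1}&=(R^\pm)^{-1}T_2^{-1},\\
T_2\cdot L_1^\pm&=R^\pm T_2,& T_2^{-1}\cdot L_1^\pm&=T_2^{-1}(R^\pm)^{-1}.
\end{aligned}
\end{equation}

For a dominant weight $\lambda\in\ZZ^n$, let $V(\lambda)$ be the irreducible left
module of highest weight $\lambda$, let $V(\lambda)'$ be its linear dual viewed as
a right module, and let $W(\lambda)\subset\Aq$ be the span of its matrix
coefficients. As bimodules,
\begin{equation}\label{PW}
\Aq=\bigoplus_\lambda W(\lambda),\qquad W(\lambda)\cong V(\lambda)\ten V(\lambda)'.
\end{equation}
Let $h$ be the Haar functional, with $h(1)=1$. The inner product $h(f_2^*f_1)$ is
positive definite, and the sum \eqref{PW} is orthogonal.

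We need the Schur orthogonality relations (\cite{W}, \cite{NYM}) in the following
form. If $N\subset V^{\ten k}$ is an irreducible submodule and $v,w\in N$, then
\begin{equation}\label{schur}
h(\Xi^*\Xi)=\frac{(\bar v^{\,t}q^{2\rho}v)\,(\bar w^{\,t}w)}{\tr_N(q^{2\rho})}
\qquad\text{for}\quad \Xi=\bar v^{\,t}\,T_1\cdots T_k\,w .
\end{equation}
Since the position of $q^{2\rho}$ depends on conventions, we recall the reason.
Let $U$ be the unitary matrix of coefficients of $N$, and let $Y\in\End(N)$. Left
invariance of $h$ makes $h(U^{-1}YU)$ an intertwiner, hence a scalar, which we
write as $\tr(FY)$. Right invariance gives $gF=FS^2(g)$ for $g\in\Uq$. As
$\tr F=1$, we get $F=q^{2\rho}/\tr_N(q^{2\rho})$. Now take $Y=v\bar v^{\,t}$.

Finally, the $q$-symmetric power
\[
N_k:=\{w\in V^{\ten k}\mid \Rc_{i,i+1}w=qw\ \ (1\le i<k)\}
\]
is the irreducible module $V(k\eps_1)$. Its weights are the $\mu\in\ZZ_+^n$ with
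$\sum\mu_i=k$, each with multiplicity one. So $\tr_{N_k}(q^{2\rho})$ is the
coefficient of $t^k$ in $\prod_{i=0}^{n-1}(1-q^{2i}t)^{-1}$. With the usual notation
$(e;q)_k=\prod_{j=0}^{k-1}(1-eq^j)$, the $q$-binomial theorem gives
\begin{equation}\label{qdim}
\tr_{N_k}(q^{2\rho})=\frac{(q^{2n};q^2)_k}{(q^2;q^2)_k}.
\end{equation}

\section{Preliminaries on Askey-Wilson polynomials}

Write $(e_1,\dots,e_r;q)_k=\prod_i(e_i;q)_k$. For $x=\frac12(z+z^{-1})$ and
$a\ne0$, the polynomials
\[
\psi_k(x;a\mid q):=(az,a/z;q)_k=\prod_{j=0}^{k-1}(1-2aq^jx+a^2q^{2j})\qquad(k\in\ZZ_+)
\]
form a basis of $\CC[x]$. The Askey-Wilson polynomials \cite{AW} are
\begin{equation}\label{AWdef}
p_l(x;a,b,c,d\mid q)=a^{-l}(ab,ac,ad;q)_l\sum_{k=0}^l
\frac{(q^{-l},q^{l-1}abcd;q)_k\,q^k}{(q,ab,ac,ad;q)_k}\,\psi_k(x;a\mid q).
\end{equation}
They are symmetric in $a,b,c,d$. Their orthogonality can be stated as follows.

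\begin{proposition}[Askey and Wilson]\label{AWorth}
Suppose that $a\neq0$ and $abcd\notin\{1,q^{-1},q^{-2},\dots\}$. Define a linear
functional $\mathcal L$ on $\CC[x]$ by
\[
\mathcal L\bigl(\psi_k(x;a\mid q)\bigr)=\frac{(ab,ac,ad;q)_k}{(abcd;q)_k}.
\]
Then $p_l$ has degree $l$, and $\mathcal L(x^mp_l)=0$ for $0\le m<l$.
\end{proposition}

\begin{proof}
The degree is visible in \eqref{AWdef}. For $0<a,b,c,d<1$, Theorems 2.1 and 2.2 of
\cite{AW} say that the $p_l$ are orthogonal on $|z|=1$ for the weight
\[
\frac{(z^2,z^{-2};q)_\infty}{\prod_{e=a,b,c,d}(ez,e/z;q)_\infty},
\quad\text{whose mean value is}\quad
\frac{2(abcd;q)_\infty}{(q,ab,ac,ad,bc,bd,cd;q)_\infty}.
\]
Multiplying the weight by $\psi_k$ replaces $a$ by $aq^k$. So in this range
$\mathcal L$ is the normalized integral, and the assertion holds. The general case
follows because $\mathcal L(x^mp_l)$ is a rational function of $a,b,c,d$ that is
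regular under our hypotheses.
\end{proof}

The remaining formulas of this section are used only for the consequences of the
main theorem. The Askey-Wilson operator is
\[
(D_qf)(z)=A(z)\bigl(f(qz)-f(z)\bigr)+A(z^{-1})\bigl(f(z/q)-f(z)\bigr),\qquad
A(z)=\frac{\prod_{e=a,b,c,d}(1-ez)}{(1-z^2)(1-qz^2)},
\]
and by \cite[\S5]{AW}
\begin{equation}\label{AWeq}
D_q\,p_l=-(1-q^{-l})(1-q^{l-1}abcd)\,p_l .
\end{equation}
The big and little $q$-Jacobi polynomials are
\begin{align*}
P_l^{(\alpha,\beta)}(X;\gamma,1:q)&=\sum_{k=0}^l
\frac{(q^{-l},q^{l+\alpha+\beta+1},q^{\alpha+1}X/\gamma;q)_k}
{(q,q^{\alpha+1},-q^{\alpha+1}/\gamma;q)_k}\,q^k,\\
p_l^{(\alpha,\beta)}(X:q)&=\sum_{k=0}^l
\frac{(q^{-l},q^{l+\alpha+\beta+1};q)_k}{(q,q^{\alpha+1};q)_k}\,(qX)^k .
\end{align*}

\section{The two-sided coideals}

For $s\in\RR$ we define a column vector and two $n\times n$ matrices by
\[
u_s:=q^sv_1+v_n,\qquad E^s:=u_su_s^t,\qquad J^s:=1-E^s .
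\]
For $\sigma\in\RR$, let $\kk^\sigma\subset\Uq$ be the span of the entries of
$M^\sigma:=L^+J^\sigma-J^\sigma L^-$. In block form, with $1<i,j<n$, this matrix is
\begin{equation}\label{M}
\begin{pmatrix}
(1-q^{2\sigma})(L^+_{11}-L^-_{11})-q^\sigma(L^+_{1n}-L^-_{n1})
 &L^+_{1j}+q^\sigma L^-_{nj}&q^\sigma(L^-_{nn}-L^+_{11})\\[2pt]
-q^\sigma L^+_{in}-L^-_{i1}&L^+_{ij}-L^-_{ij}&0\\[2pt]
q^\sigma(L^-_{11}-L^+_{nn})&0&0
\end{pmatrix}.
\end{equation}
Up to non-zero scalars, its non-zero entries are the elements that define
$\kk^\sigma$ in \cite[(3.1)]{DN}. We have $\eps(M^\sigma_{ij})=0$ and
$\Delta(M^\sigma_{ij})=\sum_k(L^+_{ik}\ten M^\sigma_{kj}+M^\sigma_{ik}\ten L^-_{kj})$.
Thus $\kk^\sigma$ is a two-sided coideal, and the elements of $\Aq$ that it
annihilates from a given side form a unital subalgebra.

\begin{lemma}\label{vectors}
For all $s\in\RR$:
\begin{align}
\Rc\,(u_{s+1}\ten u_s)&=q\,u_{s+1}\ten u_s,\label{va}\\
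(1\ten u_s^t)\,\Rc\,(1\ten u_s)&=q^{-1}E^{s+1}+\kappa,\label{vb}\\
(u_s^t\ten1)\,\Rc\,(u_s\ten1)&=qE^{s-1}+\kappa q^{2s}.\label{vc}
\end{align}
\end{lemma}

\begin{proof}
We have
$u_{s+1}\ten u_s=q^{2s+1}v_1\ten v_1+q^s(qv_1\ten v_n+v_n\ten v_1)+v_n\ten v_n$, and
$\Rc$ multiplies each of the three summands by $q$. Next, put
$G=q^{2s+1}e_{11}+q^s(e_{1n}+e_{n1})+qe_{nn}$. By \eqref{R}, the left-hand sides of
\eqref{vb} and \eqref{vc} are $G+\kappa(1-e_{nn})$ and $G+\kappa q^{2s}(1-e_{11})$.
Now use $q-\kappa=q^{-1}$.
\end{proof}

\begin{proposition}\label{invariants}
The entries of $TE^\sigma T^{-1}$ are annihilated by $\kk^\sigma$ from the left, and
those of $T^{-1}E^\sigma T$ from the right.
\end{proposition}

\begin{proof}
Write $E,J,M$ for $E^\sigma,J^\sigma,M^\sigma$. Constants are annihilated, so we may
replace $E$ by $J$ in the statement. By \eqref{action},
\begin{align*}
M_1\cdot(TJT^{-1})_2
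&=T_2\bigl(R^+J_2(R^+)^{-1}J_1-J_1R^-J_2(R^-)^{-1}\bigr)T_2^{-1}
=T_2\,[\Rc,\,J_1\Rc^{-1}J_1]\,T_2^{-1},\\
(T^{-1}JT)_2\cdot M_1
&=T_2^{-1}\bigl((R^+)^{-1}J_2R^+J_1-J_1(R^-)^{-1}J_2R^-\bigr)T_2
=T_2^{-1}P\,[\Rc^{-1},\,J_2\Rc J_2]\,PT_2 .
\end{align*}
We must show that the two commutators vanish. From \eqref{vc}, \eqref{vb} and
$\Rc^{-1}=\Rc-\kappa$ we get
\begin{align*}
J_1\Rc^{-1}J_1&=\Rc^{-1}-(E_1\Rc+\Rc E_1-\kappa E_1)+q\,E^\sigma\ten E^{\sigma-1},\\
J_2\Rc J_2&=\Rc-(E_2\Rc+\Rc E_2-\kappa E_2)+q^{-1}E^{\sigma+1}\ten E^\sigma .
\end{align*}
The middle terms commute with $\Rc$, because
$[\Rc,Y\Rc+\Rc Y-\kappa Y]=[\Rc^2-\kappa\Rc,Y]=0$ for every $Y$. The last terms
commute with $\Rc$ by \eqref{va} and its transpose.
\end{proof}

\begin{lemma}\label{gelfand}
In each of $V(\lambda)$ and $V(\lambda)'$, the subspace annihilated by $\kk^\sigma$
has dimension at most one. It is zero unless $\lambda=l(\eps_1-\eps_n)$ with
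$l\in\ZZ_+$.
\end{lemma}

\begin{proof}
Suppose $0\ne v\in V(\lambda)$ and $\kk^\sigma v=0$. Let $v_\mu$ be the
lexicographically highest non-zero weight component of $v$. Each raising operator
$L^-_{ij}$ ($i>j$) occurs in an entry of \eqref{M} whose other terms do not raise
weights. Hence $L^-_{ij}v_\mu=0$ for all $i>j$, and so $\mu=\lambda$. Thus
$v\mapsto v_\lambda$ is injective on the subspace in question. Moreover,
$v_\lambda$ is killed by $L^+_{11}-L^-_{nn}$ and by $L^+_{ii}-L^-_{ii}$ ($1<i<n$).
This gives $\lambda_1=-\lambda_n$ and $\lambda_i=0$ for $1<i<n$. The same argument
applies to $V(\lambda)'$, where the raising operators are the $L^+_{ij}$ ($i<j$).
\end{proof}

\section{Zonal spherical functions}

Fix $\sigma,\tau\in\RR$ and put
\[
\HH:=\{f\in\Aq\mid \kk^\sigma\cdot f=0,\ f\cdot\kk^\tau=0\},\qquad
\HH_l:=\HH\cap W(l(\eps_1-\eps_n)).
\]
A \emph{zonal spherical function} is an element of the algebra $\HH$ that lies in
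some $W(\lambda)$. By \eqref{PW} and Lemma~\ref{gelfand},
\begin{equation}\label{bound}
\HH=\bigoplus_{l\in\ZZ_+}\HH_l,\qquad\dim\HH_l\le1 .
\end{equation}
From now on the Askey-Wilson parameters are
\begin{equation}\label{param}
a=-q^{\sigma+\tau+1},\quad b=-q^{-\sigma-\tau+1},\quad c=q^{\sigma-\tau+1},\quad
d=q^{-\sigma+\tau+2(n-2)+1},
\end{equation}
so that
\begin{equation}\label{products}
ab=q^2,\qquad ac=-q^{2\sigma+2},\qquad ad=-q^{2\tau+2n-2},\qquad abcd=q^{2n}.
\end{equation}
For $k\in\ZZ$ put $a_k:=aq^{2k}$, and define elements $\xi_k$ and $x_k=x_k^*$ of
$\Aq$ by
\begin{equation}\label{xi}
\xi_k:=u_{\tau+k}^t\,T\,u_{\sigma+k+1},\qquad \xi_k^*\xi_k=1-2a_kx_k+a_k^2 .
\end{equation}
Note that $\xi_k^*=u_{\sigma+k+1}^tT^{-1}u_{\tau+k}$. We write $x:=x_0$. Explicitly,
\[
2x=\hat x_{1n}+\hat x_{n1}+q^{\sigma+1}\hat x_{11}+q^{-\sigma-1}\hat x_{nn}
-q^{\sigma+\tau+1}-q^{-\sigma-\tau-1},
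\]
where $\hat x_{ij}=q^\tau t_{1i}^*t_{1j}+q^{-\tau}t_{ni}^*t_{nj}+t_{ni}^*t_{1j}
+t_{1i}^*t_{nj}$. So $x$ is the element $x^{(\sigma,\tau)}$ of \cite[(5.3)]{DN}.

Reversing the order of the two factors in \eqref{xi} shifts the index of $x_k$:

\begin{lemma}\label{exchange}
For all $k\in\ZZ$ one has $\xi_k\xi_k^*=1-2a_kx_{k+1}+a_k^2$.
\end{lemma}

\begin{proof}
Put $s=\sigma+k+2$ and $r=\tau+k$. Multiply \eqref{RTT} by $(u_s\ten u_r)^t$ on the
left and by $u_s\ten u_r$ on the right. By \eqref{vb} and \eqref{vc},
\[
u_s^tT^{-1}(q^{-1}E^{r+1}+\kappa)Tu_s=u_r^tT(qE^{s-1}+\kappa q^{2s})T^{-1}u_r ,
\]
that is,
\[
q^{-1}\xi_{k+1}^*\xi_{k+1}+\kappa(1+q^{2s})=q\,\xi_k\xi_k^*+\kappa q^{2s}(1+q^{2r}).
\]
Since $q^{2r+2s}=q^2a_k^2$, this says that
$\xi_{k+1}^*\xi_{k+1}-1-a_{k+1}^2=q^2(\xi_k\xi_k^*-1-a_k^2)$. The left-hand side
equals $-2q^2a_kx_{k+1}$ by definition.
\end{proof}

\begin{proposition}\label{structure}
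The algebra $\HH$ is the polynomial algebra $\CC[x]$, and each $\HH_l$ is
one-dimensional. The polynomials in $x$ of degree at most $l$ form the subspace
$\HH_0\oplus\dots\oplus\HH_l$. Restriction to $\TT$ is injective on $\HH$ and sends
$x$ to $\frac12(z+z^{-1})$, where $z=z_1z_n^{-1}$.
\end{proposition}

\begin{proof}
By \eqref{xi} and Lemma~\ref{exchange}, $x$ is an affine function of each of
\[
\xi_0^*\xi_0=u_{\sigma+1}^t\,T^{-1}E^\tau T\,u_{\sigma+1}
\qquad\text{and}\qquad
\xi_{-1}\xi_{-1}^*=u_{\tau-1}^t\,TE^\sigma T^{-1}\,u_{\tau-1}.
\]
Hence $x\in\HH$ by Proposition~\ref{invariants}. On $\TT$ we have $\xi_0=z_n(1-az)$
and therefore $x=\frac12(z+z^{-1})$. In particular the powers of $x$ are linearly
independent.

Now $x^m$ is a linear combination of matrix coefficients of $(V^*\ten V)^{\ten m}$,
where $V^*$ is the contragredient module. All weights of this tensor product have
first coordinate at most $m$. So $1,x,\dots,x^l$ lie in
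$\HH_0\oplus\dots\oplus\HH_l$. By \eqref{bound} this space has dimension at most
$l+1$, and all the assertions follow.
\end{proof}

The spherical functions are therefore the orthogonal polynomials for the
restriction of $h$ to $\CC[x]$. This restriction is given by the next theorem,
which we prove in section 5.

\begin{theorem}\label{moments}
For all $k\in\ZZ_+$,
\[
h\bigl(\psi_k(x;a\mid q^2)\bigr)=\frac{(ab,ac,ad;q^2)_k}{(abcd;q^2)_k}.
\]
\end{theorem}

We can now prove the main result, which is \cite[Theorem 5.5]{DN}.

\begin{theorem}\label{main}
Let $\sigma,\tau\in\RR$ and $l\in\ZZ_+$. The space $\HH_l$ of zonal spherical
functions in $W(l(\eps_1-\eps_n))$ is spanned by
\[
p_l\bigl(x;\,-q^{\sigma+\tau+1},\,-q^{-\sigma-\tau+1},\,q^{\sigma-\tau+1},\,
q^{-\sigma+\tau+2(n-2)+1}\mid q^2\bigr).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{structure} we can write $p_l(x)=\varphi+f$ with
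$\varphi\in\HH_l$ and $f\in\bigoplus_{m<l}\HH_m$. Both $f$ and $f^*$ are polynomials
in $x$ of degree less than $l$. Theorem~\ref{moments} and Proposition~\ref{AWorth},
in base $q^2$, give $h(f^*p_l(x))=0$. The orthogonality of \eqref{PW} gives
$h(f^*\varphi)=0$. Hence $h(f^*f)=0$ and $f=0$. So $p_l(x)$ is a non-zero element
of the line $\HH_l$.
\end{proof}

Proposition 5.6 and Theorem 5.4 of \cite{DN} are immediate consequences.

\begin{corollary}\label{radial}
Take the parameters \eqref{param} and base $q^2$.
\begin{enumerate}
\item[(i)] On $\HH=\CC[x]$, the Haar functional is integration against the
normalized orthogonality measure of the Askey-Wilson polynomials.
\item[(ii)] The Casimir operator $C=\sum_{i,j}q^{2(n-i)}L^+_{ij}S(L^-_{ji})$
satisfies
\[
(C\cdot f)_{|\TT}=\Bigl(D_{q^2}+\frac{1-q^{2n}}{1-q^2}\Bigr)f_{|\TT}\qquad(f\in\HH).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
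Both functionals in (i) send $p_l$ to $\delta_{l0}$. The element $C$ is central and
acts on $W(\lambda)$ by $\sum_iq^{2(\lambda_i+n-i)}$ (\cite{RTF}, \cite{N}). For
$\lambda=l(\eps_1-\eps_n)$ this number is
$(1-q^{2n})/(1-q^2)-(1-q^{-2l})(1-q^{2l+2n-2})$. By \eqref{AWeq}, the two sides of
(ii) agree on the basis $p_l(x)$ of $\HH$.
\end{proof}

For completeness we also derive the limit cases \cite[Theorems 5.8 and 5.10]{DN},
by the method of \cite{K} and \cite{DN}. Rescale each non-zero entry of \eqref{M} by
a power of $q^\sigma$ so that it has a non-zero limit as $\sigma\to\pm\infty$. These
limits span $\kk^{\pm\infty}$. Invariance under $\kk^\infty$ and $\kk^{-\infty}$ is
invariance under the quantum subgroups $U_q(n-1)\times U(1)$ and
$U(1)\times U_q(n-1)$ respectively. For these subgroups the statement of
Lemma~\ref{gelfand} is part of the branching rule \cite[Prop.~4.2]{NYM}, so
\eqref{bound} remains valid. Put $\eta_i:=q^{\sigma+1}t_{i1}+t_{in}$.

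\begin{corollary}\label{limits}
In the following cases, where $\sigma$ is finite in the first two rows, $\HH_l$ is
spanned by the element in the last column.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
(\sigma,\tau)&X&\text{spherical function}\\ \hline
(\sigma,\infty)&q^{-2}(\eta_n^*\eta_n-1)&P_l^{(n-2,0)}(X;q^{2\sigma},1:q^2)\\
(\sigma,-\infty)&q^{-2\sigma-2}\eta_1^*\eta_1-1&P_l^{(n-2,0)}(X;q^{2n-4-2\sigma},1:q^2)\\
(\infty,\infty)&q^{-2}(1-t_{nn}^*t_{nn})&p_l^{(n-2,0)}(X:q^2)\\
(-\infty,-\infty)&1-t_{11}^*t_{11}&p_l^{(n-2,0)}(X:q^2)\\
(\infty,-\infty)&q^{2-2n}t_{1n}^*t_{1n}&p_l^{(0,n-2)}(X:q^2)\\
(-\infty,\infty)&t_{n1}^*t_{n1}&p_l^{(0,n-2)}(X:q^2)
\end{array}
\]
\end{corollary}

In rows three and four, the arXiv version of \cite{DN} prints $X$ with the opposite
sign.

\begin{proof}
By symmetry, the sum in \eqref{AWdef}, in base $q^2$, still lies in $\HH_l$ when $a$
is interchanged with any $e\in\{a,b,c,d\}$. We take its limit term by term, using
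$2ax=1+a^2-\xi_0^*\xi_0$ and $\xi_0=q^\tau\eta_1+\eta_n$.

In the first two rows take $e=d$ and $e=c$ respectively. Then $e\to0$ and
$\psi_k(x;e\mid q^2)\to(\lim2ex;q^2)_k$, where $\lim 2ex$ is $q^{2n-2-2\sigma}X$ and
$q^{2\sigma+2}X$ respectively. In the other rows move along $\tau=\pm\sigma$, and take
$(e,e')=(d,b),(c,a),(a,d),(a,c)$ in turn. Then $e$ is constant, $|e'|\to\infty$ and
$2x/e'\to X$, so that $\psi_k(x;e\mid q^2)/(ee';q^2)_k\to X^k$. In all cases the
remaining denominator parameters are constant or tend to zero, and we obtain the
listed elements.

By continuity in the finite-dimensional space $W(l(\eps_1-\eps_n))$, these elements
belong to $\HH_l$. It remains to see that they are non-zero. In the last four rows
their counit is $1$. In the first two, the component of left weight
$l(\eps_1-\eps_n)$ is a non-zero multiple of $(t_{in}^*t_{i1})^l$ with $i=n$ or $i=1$,
and $\Aq$ has no zero divisors \cite[Ch.~I.2]{BG}.
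\end{proof}

\section{Computation of the moments}

We prove Theorem~\ref{moments}. Let $\sigma,\tau\in\RR$, and put
\[
\Xi_0:=1,\qquad \Xi_k:=\xi_{k-1}\cdots\xi_1\xi_0\quad(k\ge1).
\]

\begin{lemma}\label{factor}
For all $k\in\ZZ_+$ one has $\Xi_k^*\Xi_k=\psi_k(x;a\mid q^2)$.
\end{lemma}

\begin{proof}
Computing $\xi_k\xi_k^*\xi_k$ by \eqref{xi} and by Lemma~\ref{exchange} gives
$x_{k+1}\xi_k=\xi_kx_k$. Hence $x_k\Xi_k=\Xi_kx$, and
\[
\Xi_{k+1}^*\Xi_{k+1}=\Xi_k^*(1-2a_kx_k+a_k^2)\,\Xi_k=\Xi_k^*\Xi_k\,(1-2a_kx+a_k^2).
\]
The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{moments}]
By definition $\Xi_k=v^t\,T_1\cdots T_k\,w$, with the real vectors
\[
v=u_{\tau+k-1}\ten\dots\ten u_{\tau+1}\ten u_\tau,\qquad
w=u_{\sigma+k}\ten\dots\ten u_{\sigma+2}\ten u_{\sigma+1}.
\]
By \eqref{va}, both lie in the irreducible module $N_k$. They are pure tensors, and
$u_s^tq^{2\rho}u_s=1+q^{2s+2n-2}$ and $u_s^tu_s=1+q^{2s}$. Therefore
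\[
v^tq^{2\rho}v=(-q^{2\tau+2n-2};q^2)_k,\qquad w^tw=(-q^{2\sigma+2};q^2)_k .
\]
Lemma~\ref{factor}, \eqref{schur} and \eqref{qdim} now give
\[
h\bigl(\psi_k(x;a\mid q^2)\bigr)=h(\Xi_k^*\Xi_k)
=\frac{(q^2,\,-q^{2\sigma+2},\,-q^{2\tau+2n-2};q^2)_k}{(q^{2n};q^2)_k}.
\]
By \eqref{products}, this is the required formula.
\end{proof}

\end{document}
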